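\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,hyperref}
\setlist{itemsep=0pt}
\setlist[enumerate,1]{label=\upshape(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\CPol}{\mathsf{CPol_s}}
\newcommand{\pr}{\operatorname{pr}}

\title{Generic hereditarily indecomposable continua\\ of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

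\begin{document}
\maketitle

\begin{abstract}
Bartoš and Kubiś proved that, for every set of primes $P$, the $P$-adic pseudo-solenoid is the Fraïssé limit of a category of circle maps. We extend this to all dimensions. For every $P$ and every $1\le n\le\infty$ we find a Fraïssé category of closed manifolds whose limit is an $n$-dimensional hereditarily indecomposable continuum. These limits are pairwise non-homeomorphic. The main tool is a mountain climbing theorem for manifolds.

For $n\ge2$, the category of all maps of $n$-manifolds whose degree has its prime factors in $P$ has a generic continuum exactly when $P$ is empty or omits at most one prime. We also pass from full to homotopy-invariant categories of polyhedra. Their one-dimensional generic continua are exactly the pseudo-arc and the pseudo-solenoids. When there are finitely many objects, the non-degenerate Fraïssé limits are exactly the pseudo-arc and the $P$-adic pseudo-solenoids.
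\end{abstract}

\tableofcontents

\section{Introduction}

Fraïssé theory entered the study of continua with the work of Irwin and Solecki~\cite{IS}, who characterized the pseudo-arc by an approximate projective homogeneity. Irwin~\cite{Irwin} treated the universal pseudo-solenoid in the same way. Later examples include the Menger curve, by Panagiotopoulos and Solecki~\cite{PS}, and a one-dimensional Kelley continuum found by Charatonik, Kwiatkowska, and Roe~\cite{CKR}. In higher dimensions, Solecki~\cite{Sol} has studied projective amalgamation for simplicial complexes and stellar moves.

Bartoš and Kubiś~\cite{BK} built an approximate Fraïssé theory that applies directly to continuous surjections. Their main application concerns the category $\mathcal S_P$ of circle maps whose degree is non-zero and has all its prime factors in a set $P$. It is a Fraïssé category, and its limit is the $P$-adic pseudo-solenoid \cite[Theorems 5.8 and 5.22]{BK}. They also determined the generic continua associated with full categories of connected polyhedra \cite[Theorem 4.61]{BK}. All the non-degenerate continua obtained there are one-dimensional. So are the amalgamation results behind them, namely the mountain climbing theorem~\cite{Homma} and the uniformization theorem of Rogers~\cite{Rogers}.

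Hereditarily indecomposable continua exist in every dimension by a theorem of Bing~\cite{Bing}, but one cannot obtain them by replacing the circle with a sphere. Brown~\cite{Brown} showed that for $n\ge2$ a limit of $n$-spheres with essential bonding maps is never hereditarily indecomposable. Mason, Walsh, and Wilson~\cite{MWW} extended this to maps of non-zero degree between closed $n$-manifolds with bounded first Betti numbers.

\bigskip

In this paper we use all closed orientable $n$-manifolds at once. The natural amalgam of two maps is their fibre product, which is usually disconnected. For two maps of degree one, the degrees of its components add up to one, and the difficulty is to find a single component of degree one. We prove that all components but one have degree zero. This leads to analogues of the $P$-adic pseudo-solenoids for all $n$ and all $P$. We then show that nothing new appears in dimension one, or as a Fraïssé limit of finitely many polyhedra, when the allowed maps are specified by their homotopy classes.

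In algebraic geometry, connectedness of fibre products has been related to surjectivity on fundamental groups by Kollár~\cite{Kollar} and by Biswas and Parameswaran \cite[Lemma 3.1]{BP}. Our maps have folds and local degrees of both signs, and the argument is different. Another higher-dimensional form of mountain climbing, concerning a single map to $\RR^n$, is due to Shirokov, Malyutin, and Volkova~\cite{SMV}.

\subsection{Summary of the structure and results}

\noindent\textbf{Degrees and mountain climbing} (Section~\ref{sec:climb}). We regard local degrees as signed measures on fibres.
\begin{itemize}
\item The fibre product of two transversal $\pi_1$-surjective maps of non-zero degree has a component whose projections are $\pi_1$-surjective, with degrees dividing the original ones (Theorem~\ref{thm:climb} and Corollary~\ref{cor:climb}).
\end{itemize}

\noindent\textbf{Pseudo-solenoids of higher dimension} (Section~\ref{sec:limits}). This section contains the main theorem.
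\begin{itemize}
\item For all $1\le n\le\infty$ and all $P$, a category $\M^n_P$ of manifolds has a Fraïssé limit $\PP^n_P$, which is hereditarily indecomposable and $n$-dimensional. The case $n=1$ is the theorem of Bartoš and Kubiś (Theorem~\ref{thm:main}).
\item The definition of $\M^n_P$ involves the fundamental group as well as the degree. We determine all $n$ and $P$ for which the degree condition alone yields a Fraïssé limit, or even a generic continuum (Theorem~\ref{thm:degree}).
\end{itemize}

\noindent\textbf{Homotopy-invariant categories of polyhedra} (Section~\ref{sec:class}). These include the full categories and the categories $\mathcal S_P$ and $\M^n_P$.
\begin{itemize}
\item The one-dimensional continua generic over such categories are exactly the pseudo-solenoids, the pseudo-arc included (Theorem~\ref{thm:one}).
\item The Fraïssé limits of such categories with finitely many objects, of any dimensions, are exactly the point, the pseudo-arc, and the $P$-adic pseudo-solenoids (Theorem~\ref{thm:finite}). We leave open whether the same list exhausts their generic continua (Remark~\ref{rm:open}).
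\end{itemize}

\subsection{Preliminaries}

Maps are continuous, and $f\approx_\varepsilon g$ means that the uniform distance of $f$ and $g$ is less than $\varepsilon$. We often write $fg$ for $f\circ g$. A \emph{polyhedron} is non-empty, compact, and connected, and $\CPol$ is the category of polyhedra and surjections. Unless stated otherwise, a \emph{manifold} is smooth, closed, connected, orientable, and of positive dimension. Cohomology is Čech cohomology, and coefficients are integral by default. The set of all primes is $\Pi$. For $P\subseteq\Pi$, $D_P$ is the set of positive integers with all prime factors in $P$.

An inverse sequence $\langle X_*,u_*\rangle$ in $\CPol$ with limit $X$ has bonding maps $u_{k,l}\colon X_l\to X_k$ and surjective projections $u_{k,\infty}\colon X\to X_k$. We use continuity of cohomology and the following standard facts about a polyhedron $N$; see~\cite{MS} for the first two.
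\begin{itemize}
\item[(P1)] Sufficiently close maps into $N$ are homotopic.
\item[(P2)] Every map $X\to N$ is a uniform limit of maps of the form $g u_{k,\infty}$. If $gu_{k,\infty}\simeq g'u_{k,\infty}$, then $gu_{k,l}\simeq g'u_{k,l}$ for large $l$.
\item[(P3)] Every map from a non-degenerate polyhedron to $N$ is homotopic to a surjection. (Make it constant on a small ball and insert a space-filling path.)
\end{itemize}

Let $\K\subseteq\CPol$ be a non-empty subcategory. In the \emph{Banach--Mazur game}, Eve and Odd alternately choose the bonding maps of a $\K$-sequence, Eve moving first. A continuum $X$ is \emph{generic over $\K$} if Odd can force the limit to be homeomorphic to $X$. In that case \emph{every strategy of Eve admits a play with limit $X$}, and this is how we shall use genericity.

The category $\K$ is \emph{directed} if any two objects are targets of $\K$-maps from one object. It has the \emph{amalgamation property} if for all $\K$-maps $f,g$ with a common target and all $\varepsilon>0$ there are $\K$-maps $f',g'$ with $ff'\approx_\varepsilon gg'$. It is \emph{$\sigma$-consistent} if, whenever $\K$-sequences $u_*$ and $v_*$ have the same limit, each $v_{k,\infty}$ is a uniform limit of maps $hu_{l,\infty}$ with $h\in\K$.

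The category $\sigma\K$ of \cite[Definition 4.18]{BK} has the limits of $\K$-sequences as objects. It contains $\K$ and the projections, and it is closed under uniform limits. We need the following results of \cite[3.25, 4.9, 4.15, 4.37, 4.47, 4.48]{BK}. Their countability hypothesis holds because there are only countably many polyhedra up to homeomorphism.

\begin{theorem}[Bartoš--Kubiś]\label{thm:BK}
Let $\K\subseteq\CPol$ be directed and $\sigma$-consistent, have the amalgamation property, and contain all homeomorphisms between its objects. Then $\K$ has a Fraïssé sequence. Its limit $X$, the \emph{Fraïssé limit} of $\K$, is the unique $\sigma\K$-object that is
\begin{enumerate}
\item \emph{cofinal}: it has a $\sigma\K$-map onto every $\sigma\K$-object, and
\item \emph{homogeneous}: for all $\sigma\K$-maps $f,g\colon X\to Y$ and all $\varepsilon>0$ there is a homeomorphism $h$ of $X$ with $f\approx_\varepsilon gh$.
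\end{enumerate}
Moreover, $X$ is generic over $\K$, and also for the game played in $\sigma\K$.
\end{theorem}

In any $\K$, a Fraïssé sequence $\langle X_*,u_*\rangle$ is \emph{cofinal}: every object is the target of a $\K$-map from some $X_k$. It is also \emph{absorbing}: for every $\K$-map $f$ onto $X_k$ and every $\varepsilon>0$ there are $l\ge k$ and $g\in\K$ with $fg\approx_\varepsilon u_{k,l}$. Its limit is generic over $\K$ \cite[Proposition 3.25]{BK}.

As in~\cite{BK}, a \emph{pseudo-solenoid} is a hereditarily indecomposable limit of circles with surjective bonding maps. Let $d_k$ be the degrees of these maps. If infinitely many vanish, the limit is the pseudo-arc. Otherwise it is determined by its \emph{type}, which is the formal product $\prod_{k\ge k_0}|d_k|$, for $k_0$ large, taken up to finite factors \cite{Fearnley}, \cite[Corollary 5.25]{BK}. The \emph{$P$-adic} pseudo-solenoid has type $\prod_{p\in P}p^\infty$.

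\section{Degrees and mountain climbing}\label{sec:climb}

To include the infinite-dimensional case, we use a notion of degree for manifolds of different dimensions.

\begin{definition}
For a map $f\colon M\to N$ of manifolds with $\dim N=n$, let $\deg f$ be the non-negative generator of $f_*H_n(M)\subseteq H_n(N)\cong\ZZ$. If $\dim M=n$, this is the absolute value of the usual degree.
\end{definition}

\begin{lemma}\label{lem:deg}
Let $f\colon M\to N$ and $g\colon L\to M$ be maps of manifolds.
\begin{enumerate}
\item $\deg f$ divides $\deg(fg)$, which divides $\deg f\cdot\deg g$.
\item Suppose $\deg f\ne0$. Then $f$ is surjective. If $f=cf'$ for a connected covering $c$ of $N$, then $c$ is finite and $\deg f=\deg c\cdot\deg f'$. In particular, the index of $f_*\pi_1(M)$ divides $\deg f$.
\item If $\deg f$ is non-zero in a field $\FF$, then $f^*$ is injective on $H^*(N;\FF)$.
\end{enumerate}
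\end{lemma}
\begin{proof}
(i) The first part is clear. Suppose $f_*(\alpha\frown[M])=\deg f\cdot[N]$ and $g_*\eta=\deg g\cdot[M]$. Then $fg$ sends $g^*\alpha\frown\eta$ to $\deg f\cdot\deg g\cdot[N]$.

(ii) This holds because a connected non-compact $n$-manifold has $H_n=0$.

(iii) The map $f^*$ is injective on $H^n(N;\FF)$. By Poincaré duality, every non-zero homogeneous class has a non-zero cup multiple in that group.
\end{proof}

\subsection{Local degrees}

Fix an oriented $n$-manifold $Z$, a polyhedron $X$, a map $f\colon X\to Z$, and a class $\xi\in H_n(X)$ with $f_*\xi=a[Z]$, $a\ne0$. Put $X_z=f^{-1}(z)$. Given a clopen set $U\subseteq X_z$, choose an open $V\subseteq X$ with $V\cap X_z=U$. Let $\mu_z(U)$ be the image of $\xi$ under
\[
H_n(X)\to H_n(X,X\setminus U)\cong H_n(V,V\setminus U)\to H_n(Z,Z\setminus\{z\})=\ZZ .
\]
By excision, $\mu_z$ is a well-defined finitely additive signed measure of total mass $a$. We integrate only locally constant functions. All integrals are therefore finite sums, and Fubini's theorem holds. The index $z$ is omitted when it is clear.

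For a map $t\colon S\to Z$ we write $S\times_ZX=\{(\sigma,x):t(\sigma)=f(x)\}$.

\begin{lemma}\label{lem:local}
Let $S$ be a metric compactum, $t\colon S\to Z$ a map, and $\varphi\colon S\times_ZX\to\QQ$ a locally constant function. Let $\sigma\in S$, and let $U_1,\dots,U_k$ be a clopen partition of $X_{t(\sigma)}$ such that $\varphi(\sigma,\cdot)=c_i$ on $U_i$. Then for every $\sigma'$ near $\sigma$, the fibre $X_{t(\sigma')}$ has a partition into clopen, possibly empty, sets $U'_i$ such that $\mu(U'_i)=\mu(U_i)$ and $\varphi(\sigma',\cdot)=c_i$ on $U'_i$.

In particular, $\int\varphi(\sigma,x)\,d\mu(x)$ is a locally constant function of $\sigma$.
\end{lemma}
\begin{proof}
Take open sets $V_i\supseteq U_i$ with disjoint closures, and a small closed ball $O$ around $t(\sigma)$ with $f^{-1}(O)\subseteq\bigcup_iV_i$. Put $U'_i=V_i\cap X_{t(\sigma')}$. The set $V_i\cap f^{-1}(O)$ is compact, so as above it determines an element of $H_n(Z,Z\setminus O)=\ZZ$. This element restricts to $\mu_z(V_i\cap X_z)$ for each $z\in O$, which gives $\mu(U'_i)=\mu(U_i)$. As $\sigma'\to\sigma$, points of $U'_i$ can accumulate only in $U_i$. Hence $\varphi(\sigma',\cdot)=c_i$ on $U'_i$ for $\sigma'$ near $\sigma$.
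\end{proof}

\begin{lemma}\label{lem:equiv}
Suppose $f$ is $\pi_1$-surjective. If an equivalence relation $E$ on $X$ is a clopen subset of $X\times_ZX$, then $E=X\times_ZX$.
\end{lemma}
\begin{proof}
Every fibre splits into finitely many clopen classes. By Lemma~\ref{lem:local}, the measure of the class of $x$ is locally constant in $x$. It is therefore constant, and it is non-zero because $a\ne0$.

Let $U_1,\dots,U_k$ be the classes in $X_z$, and choose $V_i$ as in the previous proof. For $z'$ near $z$, the sets $V_i\cap X_{z'}$ cover $X_{z'}$. They are non-empty because their measures are non-zero. Since $E$ is clopen, compactness shows that they are exactly the classes in $X_{z'}$.

Thus, over a small open neighborhood $O$ of $z$, the space $X/E$ is a disjoint union of $k$ open sets, each mapped bijectively onto $O$. These bijections are homeomorphisms because $f$ is closed. So $X/E\to Z$ is a connected covering through which $f$ factors. As $f$ is $\pi_1$-surjective, $k=1$.
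\end{proof}

\subsection{Components of fibre products}

Now fix also a polyhedron $Y$, a map $g\colon Y\to Z$, and $\eta\in H_n(Y)$ with $g_*\eta=b[Z]$, $b\ne0$. Let $\nu_z$ be the corresponding measures. For a clopen set $C\subseteq X\times_ZY$ with characteristic function $\chi$, put
\[
r(C)=\int\chi(x,y)\,d\nu(y),\qquad s(C)=\int\chi(x,y)\,d\mu(x).
\]
By Lemma~\ref{lem:local} and connectedness, $r(C)$ does not depend on $x\in X$, and $s(C)$ does not depend on $y\in Y$. Both are additive in $C$, and on the whole fibre product they equal $b$ and $a$, respectively. Fubini's theorem gives
\begin{equation}\label{eq:fub}
a\,r(C)=b\,s(C).
\end{equation}

\begin{theorem}[Mountain climbing]\label{thm:climb}
If $f$ is $\pi_1$-surjective, then for every clopen $C\subseteq X\times_ZY$ the pair $(r(C),s(C))$ is either $(0,0)$ or $(b,a)$.
\end{theorem}
\begin{proof}
Write $r=r(C)$ and $s=s(C)$. Define functions on $X\times_ZX$ by
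\begin{align*}
B_1(u,x)&=\int\chi(u,y)\chi(x,y)\,d\nu(y)-\frac{rs}{a},\\
B_{k+1}(u,x)&=\int B_1(u,v)B_k(v,x)\,d\mu(v).
\end{align*}
They are locally constant by Lemma~\ref{lem:local}. By Fubini's theorem and induction,
\begin{equation}\label{eq:zero}
\int B_k(u,x)\,d\mu(x)=0 .
\end{equation}
We shall show that some $B_k$ vanishes, and then take a trace. Consider the equivalence relations
\[
E_k=\{(x,x')\in X\times_ZX: B_k(\cdot,x)=B_k(\cdot,x')\text{ on }X_{f(x)}\}.
\]

First, \emph{$E_k$ is open}. This follows from Lemma~\ref{lem:local} applied to $S=X\times_ZX$ and $\varphi((x,x'),v)=B_k(v,x)-B_k(v,x')$.

Second, \emph{the closure of $E_k$ lies in $E_{k+1}$}. Let $\sigma=(x,x')$ be in the closure, and let $u\in X_{f(x)}$. Partition this fibre into clopen sets $U_i$ on which both $\varphi(\sigma,\cdot)$ and $B_1(u,\cdot)$ are constant. Apply Lemma~\ref{lem:local} with $\sigma'\in E_k$. If $\varphi(\sigma,\cdot)\ne0$ on $U_i$, then $U'_i$ must be empty, so $\mu(U_i)=0$. Hence
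\[
B_{k+1}(u,x)-B_{k+1}(u,x')=\int B_1(u,v)\varphi(\sigma,v)\,d\mu(v)=0.
\]

Third, \emph{the relations $E_k$ stabilize}. By compactness, there is $\delta>0$ such that $B_1(\cdot,x)=B_1(\cdot,x')$ whenever $x,x'$ are $\delta$-close points of one fibre. Cover $X$ by $m$ sets of diameter less than $\delta$. For each $z$, the functions $B_1(\cdot,x)$ with $x\in X_z$ span a vector space of dimension at most $m$. The integral operator $T$ with kernel $B_1$ preserves this space, so $\ker T^m=\ker T^{m+1}$ on it. Since $B_{k+1}(\cdot,x)=T^kB_1(\cdot,x)$, we get $E_{m+1}=E_{m+2}$.

It follows that $E_{m+1}$ is clopen. By Lemma~\ref{lem:equiv}, $B_{m+1}(u,x)$ does not depend on $x\in X_{f(u)}$. Then \eqref{eq:zero} and $a\neq0$ give $B_{m+1}=0$.

Finally, partition one fibre into non-empty clopen sets $U_i$ such that $B_1$ has a constant value $\beta_{ij}$ on $U_i\times U_j$. We have shown that the matrix $(\beta_{ij}\mu(U_j))_{i,j}$ is nilpotent, so its trace is zero. As $\chi^2=\chi$, we have $B_1(x,x)=r-rs/a$, and therefore
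\[
0=\int B_1(x,x)\,d\mu(x)=r(a-s).
\]
Together with \eqref{eq:fub}, this proves the theorem.
\end{proof}

\begin{lemma}\label{lem:comp}
Suppose $X,Y$ are manifolds and $f,g$ are smooth and transversal. Then every component $C$ of $X\times_ZY$ is a manifold of dimension $\dim X+\dim Y-n$. The degrees of its projections to $X$ and $Y$ divide $r(C)$ and $s(C)$, respectively.
\end{lemma}
\begin{proof}
The fibre product is a closed submanifold of $X\times Y$. Its normal bundle is pulled back from $TZ$, so orientations of $X,Y,Z$ orient it. Choose a common regular value $z$ of $f$ and $g$, and a point $y\in g^{-1}(z)$. Then $y$ is a regular value of $\pr_Y\colon C\to Y$. Its fibre is $U\times\{y\}$, where $U$ is a union of components of the oriented submanifold $X_z$. The two orientations of this fibre agree up to one overall sign.

Let $\alpha$ be the Poincaré dual of $\xi$. The image under $\pr_Y$ of the class $\pr_X^*\alpha\frown[C]$ is computed by evaluating on a regular fibre. It equals $\pm\langle\alpha,[U]\rangle[Y]$. In the same way, $\langle\alpha,[U]\rangle=\pm\mu_z(U)=\pm s(C)$. The other projection is symmetric.
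\end{proof}

When $X$ and $Y$ are $n$-dimensional, this computation is the usual count of preimages with signs.

\begin{corollary}\label{cor:climb}
Let $f\colon X\to Z$ and $g\colon Y\to Z$ be transversal smooth $\pi_1$-surjective maps of manifolds, both of non-zero degree. Then $X\times_ZY$ has a component $C$ whose projections to $X$ and $Y$ are $\pi_1$-surjective, with degrees dividing $\deg g$ and $\deg f$, respectively.
\end{corollary}
\begin{proof}
Choose $\xi,\eta$ with $a=\deg f$ and $b=\deg g$. By Theorem~\ref{thm:climb} and additivity, exactly one component $C$ has $r(C)=b$ and $s(C)=a$. Lemma~\ref{lem:comp} gives the claim about degrees.

Let $c\colon Y_1\to Y$ be the covering that corresponds to the image of $\pi_1(C)$. By Lemma~\ref{lem:deg}, it has a finite number $k$ of sheets, and $\deg(gc)\ne0$. The projection $C\to Y$ lifts to $Y_1$. Hence the covering $X\times_ZY_1\to X\times_ZY$ maps some component $C_1$ homeomorphically onto $C$. Summing over the $k$ preimages of a point of $Y$ gives $k\,s(C_1)=s(C)=a$. Theorem~\ref{thm:climb}, applied to $f$ and $gc$, gives $s(C_1)\in\{0,a\}$. So $k=1$. The argument for $X$ is symmetric.
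\end{proof}

\section{Pseudo-solenoids of higher dimension}\label{sec:limits}

We now define the categories that take the place of $\mathcal S_P$.

\begin{definition}
Let $1\le n\le\infty$ and $P\subseteq\Pi$. The objects of $\D^n_P$ are all $n$-manifolds if $n<\infty$, and all manifolds if $n=\infty$. Its morphisms are the maps with degree in $D_P$. The category $\M^n_P$ has the same objects. It consists of those $\D^n_P$-maps $f\colon M\to N$ for which $f_*\pi_1(M)$ contains a normal subgroup of $\pi_1(N)$ with index in $D_P$.
\end{definition}

By Lemma~\ref{lem:deg}, $\D^n_P$ is a subcategory of $\CPol$. To see that $\M^n_P$ is closed under composition, let $f\colon M\to N$ and $g\colon L\to M$ be witnessed by $H\trianglelefteq\pi_1(N)$ and $K\trianglelefteq\pi_1(M)$. The subgroup $H\cap f_*K$ is normal in $H$ with index in $D_P$. So are its finitely many conjugates in $\pi_1(N)$, and their intersection is a witness for $fg$.

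Maps of degree one between the objects belong to $\M^n_P$, and so do regular coverings with degree in $D_P$. We have $\M^n_P=\D^n_P$ if $n=1$, $P=\emptyset$, or $P=\Pi$. Both categories are closed under homotopy. Moreover, if $f,g$ are maps between objects and $fg$ belongs to one of the categories, then so does $f$.

\subsection{Fraïssé limits of manifolds}

\begin{proposition}\label{prop:AP}
The category $\M^n_P$ has the amalgamation property for all $n$ and $P$. So does $\D^n_P$ if $P=\Pi\setminus\{q\}$ for a prime $q$.
\end{proposition}
\begin{proof}
Let $f\colon X\to Z$ and $g\colon Y\to Z$ be in $\M^n_P$. Choose base points over one point of $Z$. Intersecting two witnesses gives $H\trianglelefteq\pi_1(Z)$ with index in $D_P$ that lies in the images of both $f_*$ and $g_*$. Let $Z',X',Y'$ be the coverings that correspond to $H$, $f_*^{-1}H$, $g_*^{-1}H$. They are regular, with degrees in $D_P$.

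The lifts $f'\colon X'\to Z'$ and $g'\colon Y'\to Z'$ are $\pi_1$-surjective, and their degrees are in $D_P$ by Lemma~\ref{lem:deg}. An arbitrarily small perturbation makes them smooth and transversal. Take $C$ from Corollary~\ref{cor:climb}. The compositions $C\to X'\to X$ and $C\to Y'\to Y$ are in $\M^n_P$, and they amalgamate $f$ and $g$ with an arbitrarily small error.

For $\D^n_P$, perturb $f$ and $g$ themselves, and take $a=\deg f$ and $b=\deg g$. The numbers $s(C)$ add up to $a$, so $q\nmid s(C)$ for some component $C$. By \eqref{eq:fub}, also $q\nmid r(C)$. Now Lemma~\ref{lem:comp} applies.
\end{proof}

The proof of hereditary indecomposability below uses a smooth version of the simple folds of Hoehn and Oversteegen~\cite{HO}.

\begin{proposition}\label{prop:limit}
Let $\K$ be $\M^n_P$ or $\D^n_P$, and suppose it has the amalgamation property. Then $\K$ satisfies the hypotheses of Theorem~\ref{thm:BK}. Its Fraïssé limit $X$ is hereditarily indecomposable and $n$-dimensional, and $H^1(X;\FF_p)=0$ if and only if $p\in P$.
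\end{proposition}
\begin{proof}
Directedness is trivial for $n=1$. It is witnessed by connected sums for $1<n<\infty$, and by products for $n=\infty$.

For $\sigma$-consistency, let $\K$-sequences $u_*,v_*$ have the same limit. By (P2), we can approximate $v_{k,\infty}$ arbitrarily well by a homotopic map $hu_{l,\infty}$. Similarly, $u_{l,\infty}\simeq gv_{m,\infty}$ for some $g$ and $m\ge k$. Increasing $m$, we get $hg\simeq v_{k,m}\in\K$. Hence $h\in\K$.

Let $\langle X_*,u_*\rangle$ be a Fraïssé sequence. By Lemma~\ref{lem:deg}(iii), every $H^*(X_k;\QQ)$ embeds in $H^*(X;\QQ)$. So $\dim X\ge\sup_k\dim X_k$, and this supremum is $n$ by cofinality. The opposite inequality holds for every inverse limit of compacta.

By cofinality, some $X_k$ has a $\K$-map onto a torus. If $p\notin P$, the same lemma gives $H^1(X;\FF_p)\ne0$. If $p\in P$, each non-zero class in $H^1(X_k;\FF_p)$ vanishes on a regular $p$-fold covering of $X_k$. This covering is absorbed, so the class vanishes on $X$.

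Finally, let $C,D\subseteq X$ be continua with points $c\in C\setminus D$ and $d\in D\setminus C$. We show that $C\cap D=\emptyset$. Choose a projection $u\colon X\to M=X_k$ with $u(c)\notin u(D)$ and $u(d)\notin u(C)$. Choose a smooth $\varphi\colon M\to\RR$, with regular values $\pm2$, such that
\[
\varphi u(c)<-3,\qquad \varphi u<1\text{ on }C,\qquad \varphi u(d)>3,\qquad \varphi u>-1\text{ on }D.
\]
The set $\{(x,t)\in M\times\RR:\varphi(x)=t^3-3t\}$ is a compact regular level set, so its components are manifolds. Under the projection to $M$, the point $u(c)$ is a regular value with exactly one preimage. The component $M'$ containing this preimage therefore has degree one over $M$.

By absorption, $u$ lifts approximately to $M'$. The second coordinate of a sufficiently good lift is a map $t\colon X\to\RR$ with $t^3-3t\approx_1\varphi u$. Then $t(c)<-2$, and $t$ omits the value $-1$ on $C$. So $t<-1$ on $C$. Symmetrically, $t>1$ on $D$.
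\end{proof}

Together, the two propositions give our main result.

\begin{theorem}\label{thm:main}
For every $1\le n\le\infty$ and every $P\subseteq\Pi$, the category $\M^n_P$ has a Fraïssé limit $\PP^n_P$.
\begin{enumerate}
\item $\PP^n_P$ is the unique cofinal homogeneous object of $\sigma\M^n_P$. It is generic both over $\M^n_P$ and in $\sigma\M^n_P$.
\item $\PP^n_P$ is a hereditarily indecomposable continuum of dimension $n$.
\item Different pairs $(n,P)$ give non-homeomorphic continua.
\item $\PP^1_P$ is the $P$-adic pseudo-solenoid.
\end{enumerate}
\end{theorem}
\begin{proof}
Claims (i)--(iii) follow from Propositions \ref{prop:AP} and~\ref{prop:limit} and Theorem~\ref{thm:BK}. For (iv), $\mathcal S_P$ is a skeleton of $\M^1_P$, and its limit is identified in \cite[Theorem 5.22]{BK}.
\end{proof}

For the two extreme sets of primes, homogeneity can be stated without categories.

\begin{corollary}
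Let $N$ be an $n$-manifold and $f,g\colon X\to N$. Suppose that either $X=\PP^n_\emptyset$ and both maps induce isomorphisms on $H^n$, or $X=\PP^n_\Pi$ and both are non-zero on $H^n(\,\cdot\,;\QQ)$. Then for every $\varepsilon>0$ there is a homeomorphism $h$ of $X$ with $f\approx_\varepsilon gh$.
\end{corollary}
\begin{proof}
If $f'u_{k,\infty}$ is close enough to $f$, then $\deg f'=1$ in the first case and $\deg f'\ne0$ in the second. By (P2), $f$ belongs to $\sigma\M^n_P$ for the relevant $P$, and so does $g$.
\end{proof}

\subsection{Categories defined by the degree alone}

To rule out generic continua we need a form of weak amalgamation. The next proof adapts the diagonal argument of Krawczyk and Kubiś~\cite{KK}.

\begin{lemma}\label{lem:weak}
Suppose $X$ is generic over $\K\subseteq\CPol$. For every object $N$ and every $\varepsilon>0$ there is a $\K$-map $e\colon Q\to N$ with the following property. For all $\K$-maps $f\colon R\to Q$ and $g\colon R'\to Q$ there are a $\K$-map $h\colon W\to R$ and a map $h'\colon W\to R'$ with $efh\approx_\varepsilon egh'$.
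\end{lemma}
\begin{proof}
Call a map $p\colon X\to N$ \emph{reachable through} a $\K$-map $v\colon R\to N$ if $p\approx_{\varepsilon/3}vu_{0,\infty}$ for some $\K$-sequence $u_*$ that starts at $R$ and has limit $X$. Let $p_0,p_1,\dots$ be dense in the space of maps $X\to N$.

We claim that there are $k$ and a $\K$-map $e\colon Q\to N$ such that $p_k$ is reachable through $ef$ for every $\K$-map $f$ onto $Q$. Otherwise Eve can start at $N$ and, in her $k$th move, make $p_k$ unreachable through the composition of all moves so far. Some such play has limit $X$, and its projection to $N$ is $\varepsilon/3$-close to some $p_k$. A tail of the play then contradicts Eve's $k$th choice.

Given $f$ and $g$, the claim yields a $\K$-sequence $u_*$ starting at $R$ with limit $X$, and a map $w\colon X\to R'$, such that $efu_{0,\infty}\approx_{2\varepsilon/3}egw$. Approximate $w$ closely by a map $h'u_{l,\infty}$, and put $h=u_{0,l}$. The conclusion follows because $u_{l,\infty}$ is surjective.
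\end{proof}

\begin{lemma}\label{lem:group}
Let $p,q,q'$ be distinct primes and let $m\ge1$. There is a finite group $G$ with four generators, acting on non-empty finite sets $A_0$ and $A_1$, such that
\begin{enumerate}
\item for every subgroup of index at most $m$, the sizes of its orbits in $A_0$ and $A_1$ are powers of $p$;
\item the size of every $G$-orbit in $A_0\times A_1$ is divisible by $q$ or $q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Dirichlet's theorem there is a prime $\ell>\max(5,m!)$ with $\ell\equiv1\pmod{pq^2}$ and $\ell\equiv-1\pmod{q'^2}$. The simple group $L=\mathrm{PSL}_2(\FF_\ell)$ has two generators $s,t$. Its order $\ell(\ell^2-1)/2$ is divisible by $p$.

By Dickson's classification \cite[II.8.27]{Huppert}, the order of a proper subgroup of $L$ divides one of $\ell(\ell-1)/2$, $\ell-1$, $\ell+1$, $120$. In the first three cases the index is a multiple of $(\ell+1)/2$ or $(\ell-1)/2$. In the last case it is divisible by whichever of $q,q'$ is odd. So every proper subgroup has index divisible by $q$ or $q'$.

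Let $I\subseteq\FF_p[L]$ be the augmentation ideal and put $G=I\rtimes L$. This group is generated by $s,t\in L$ and $s-1,t-1\in I$. It acts transitively on $A_0=I$ and on $A_1=1+I$ by $(v,\gamma)x=v+\gamma x$.

The stabilizer of a point $x$ is $\{(x-\gamma x,\gamma):\gamma\in L\}\cong L$. Being simple of order greater than $m!$, it lies in every subgroup of index at most $m$. The orbit sizes of such a subgroup therefore divide $|I|$, which proves (i).

An $L$-invariant element of $\FF_p[L]$ has augmentation zero, since $p$ divides $|L|$. For $(x,y)\in A_0\times A_1$, the element $y-x$ is thus not invariant. So the stabilizer of $(x,y)$ projects to a proper subgroup of $L$, which proves (ii).
\end{proof}

\begin{theorem}\label{thm:degree}
For $2\le n\le\infty$ and $P\subseteq\Pi$, the following conditions are equivalent.
\begin{enumerate}
\item $P=\emptyset$ or $|\Pi\setminus P|\le1$.
\item $\D^n_P$ has a Fraïssé limit.
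\item There is a generic continuum over $\D^n_P$.
\end{enumerate}
When they hold, the generic continuum is hereditarily indecomposable and $n$-dimensional.
\end{theorem}
\begin{proof}
Propositions \ref{prop:AP} and~\ref{prop:limit} show that (i) implies (ii) and the last statement. Clearly (ii) implies (iii).

Suppose (iii) holds and there are $p\in P$ and distinct primes $q,q'\notin P$. Choose an object $N$ such that $\pi=\pi_1(N)$ maps onto the free group of rank four. For finite $n$, take the connected sum of four copies of $S^1\times S^{n-1}$; any of these serves for $n=\infty$. Take $\varepsilon$ from (P1), and $e\colon Q\to N$ from Lemma~\ref{lem:weak}.

Apply Lemma~\ref{lem:group} with $m=[\pi:e_*\pi_1(Q)]$, and let $\pi$ act on $A_0,A_1$ through a surjection onto $G$. Let $f$ and $g$ be the coverings of $Q$ that correspond to the stabilizers in $\pi_1(Q)$ of a point of $A_0$ and of a point of $A_1$. Their degrees are powers of $p$, so $f,g\in\D^n_P$. We obtain $h\in\D^n_P$ and $h'$ with $efh\simeq egh'$.

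The images of $(efh)_*$ and $(egh')_*$ are conjugate in $\pi$. The first therefore fixes both a point of $A_0$ and a point of $A_1$, so its index is divisible by $q$ or $q'$. But this index divides $\deg(efh)\in D_P$, a contradiction.
\end{proof}

\section{Homotopy-invariant categories of polyhedra}\label{sec:class}

In this section we replace the fullness assumption of \cite[Theorem 4.61]{BK} by a condition that all the categories above satisfy.

\begin{definition}
A category $\K\subseteq\CPol$ is \emph{homotopy-invariant} if it contains every surjection homotopic to a $\K$-map.
\end{definition}

\subsection{One-dimensional generic continua}

A continuum has \emph{shape dimension at most one} if each of its maps to a triangulated polyhedron is homotopic to a map into the $1$-skeleton. This holds for all one-dimensional continua. We first show that branching of graphs obstructs weak amalgamation. The idea is to drag the vertex of a wedge of circles along two long, unrelated loops.

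\begin{lemma}\label{lem:rose}
Let $Q$ be a polyhedron and $\Gamma$ a finite connected simplicial graph with edges of length one. Let $\psi\colon Q\to\Gamma$ be a map such that $\psi_*\pi_1(Q)$ is not cyclic. Let $B$ be a finite wedge of at least one circle, and let $\lambda\colon B\to Q$ be a map. Then there are surjections $f,g\simeq\lambda$ with the following property: if $x,y$ are loops in $B$ with $\psi fx\approx_1\psi gy$, then $x$ is null-homotopic.
\end{lemma}
\begin{proof}
Let $\lambda_i$ be the restrictions of $\lambda$ to the circles, viewed as loops at a base point of $Q$. We may assume that one of them is surjective. The free group $F=\pi_1(\Gamma)$ acts on the universal covering tree $T$, which has a base point $o$.

The lower central series $(F_k)$ of $F$ has trivial intersection, and the groups $F/F_k$ are torsion-free \cite[Chapter 5]{MKS}. Choose $1\ne\alpha\in\psi_*\pi_1(Q)$ and $k$ with $\alpha\notin F_k$. The group $\psi_*\pi_1(Q)$ is not nilpotent, so it contains some $1\ne\beta\in F_k$. No non-trivial power of $\alpha$ is conjugate to a power of $\beta$. Choose loops $a,b$ in $Q$ whose images represent $\alpha,\beta$.

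Let $c$ bound the diameters of the lifts of $\psi a$, $\psi b$, $\psi\lambda_i$ to $T$. Let $M$ be the number of $\gamma\in F$ with $d(o,\gamma o)\le c+1$. For fixed $\gamma,\gamma'\in F$, the elements $\alpha^{-i}\gamma^{-1}\gamma'\beta^j$ are pairwise distinct. Hence
\begin{equation}\label{eq:count}
d(\gamma\alpha^io,\gamma'\beta^jo)\le c+1\quad\text{for at most $M$ pairs }(i,j)\in\ZZ^2 .
\end{equation}

Fix $m\ge M$ with $d(o,\alpha^mo)>(2M+1)c+2$. Divide each circle of $B$ into $2m+1$ edges. Let $f$ and $g$ map the $i$th circle, edge by edge, along $a^{-m}\lambda_ia^m$ and $b^{-m}\lambda_ib^m$. Both are surjections homotopic to $\lambda$. By a \emph{leg} we mean the arc formed by the first $m$ or the last $m$ edges of a circle, or a lift of such an arc to the universal cover $\tilde B$.

Suppose $\psi fx\approx_1\psi gy$ and $x$ is essential. Repeat the loops and restrict to a subinterval, so that $x$ becomes a path inside one leg joining its ends. Lift $\psi fx$ and $\psi gy$ to paths $v\approx_1w$ in $T$. For some $\gamma\in F$, the path $v$ stays within distance $c$ of $\{\gamma\alpha^io:i\in\ZZ\}$. Its ends are at distance $d(o,\alpha^mo)$.

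Write $w=G\tilde y$, where $\tilde y$ is a lift of $y$ to $\tilde B$ and $G\colon\tilde B\to T$ is a lift of $\psi g$. The map $G$ sends the vertices of a leg to points $\gamma'\beta^jo$ with distinct $j$. By \eqref{eq:count}, $\tilde y$ visits at most $M$ of the $m+1$ vertices of any leg. So an arc in the image of $\tilde y$ contains no whole leg, and its vertices lie in at most two legs. Such an arc is covered by $2M+1$ edges. Hence the ends of $w$ are at distance at most $(2M+1)c$, contrary to the choice of $m$.
\end{proof}

\begin{proposition}\label{prop:circle}
Let $X$ be a non-degenerate continuum of shape dimension at most one that is generic over a homotopy-invariant $\K$. Then every object $N$ is the target of a $\K$-map that is a composition of two surjections $N'\to S^1\to N$.
\end{proposition}
\begin{proof}
Every object starts a $\K$-sequence with limit $X$. By (P2), we obtain:
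\begin{itemize}
\item[($*$)] every object is the target of a $\K$-map that has non-degenerate domain and is homotopic to a map into the $1$-skeleton.
\end{itemize}
Let $u\colon N_1\to N$ be such a map, homotopic to $\theta\colon N_1\to\Gamma=N^{(1)}$. Suppose that $\theta e$ has cyclic (possibly trivial) image on $\pi_1$ for some $\K$-map $e$ onto $N_1$. Then $\theta e$ lifts to a graph homotopy equivalent to a circle or a point. So $ue$ factors through $S^1$ up to homotopy, and we are done by (P3) and homotopy invariance.

Suppose there is no such $e$. Choose $\varepsilon$ so that $\theta$ sends $\varepsilon$-close maps to $1$-close maps, and take $e\colon Q\to N_1$ from Lemma~\ref{lem:weak}. By ($*$) and (P3), some $\K$-map $R\to Q$ is homotopic to $\lambda\rho$, where $\rho\colon R\to B$ is a surjection onto a wedge of circles and $\lambda\colon B\to Q$.

Take $f,g$ from Lemma~\ref{lem:rose} for $\psi=\theta e$. Then $f\rho,g\rho\in\K$, so there are $h\in\K$ and $h'$ with $\psi f\rho h\approx_1\psi g\rho h'$. By the lemma, $\rho h$ is trivial on $\pi_1$. Hence so is $\theta\circ(ef\rho h)$. As $ef\rho h\in\K$, this is a contradiction.
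\end{proof}

We use the following facts about $\varepsilon$-crooked maps \cite[Proposition 2.7, Theorem 2.18, Section 5.2]{BK}. There are $\delta$-crooked circle maps of degree $+1$ for every $\delta>0$. Given a map $g$ and $\varepsilon>0$, there is $\delta>0$ such that $gcf$ is $\varepsilon$-crooked for all $\delta$-crooked $c$ and all $f$. Finally, an inverse limit is hereditarily indecomposable if for all $k$ and $\varepsilon$ some $u_{k,l}$ is $\varepsilon$-crooked.

\begin{theorem}\label{thm:one}
For a non-degenerate continuum $X$ of shape dimension at most one, in particular for a one-dimensional continuum, the following conditions are equivalent.
\begin{enumerate}
\item $X$ is generic over a homotopy-invariant subcategory of $\CPol$.
\item $X$ is a pseudo-solenoid (possibly the pseudo-arc).
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). In her $k$th move, Eve takes a $\K$-map $\beta\alpha$ through $S^1$ from Proposition~\ref{prop:circle}. She plays the homotopic surjection $\beta c\alpha$, where $c\colon S^1\to S^1$ has degree $+1$. She chooses $c$ so crooked that the resulting bonding maps to all earlier objects are $2^{-k}$-crooked. Every such play has a hereditarily indecomposable limit, which is also the limit of the interposed circles. One of these plays has limit $X$.

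Conversely, the pseudo-arc is generic over all surjections of the arc \cite[Corollary 3.5]{BK}. Any other pseudo-solenoid has a type $\prod_kd_k$ with $d_k\ge1$. Take distinct oriented circles $C_0,C_1,\dots$ as objects. For $l\ge k$, take the maps $C_l\to C_k$ of oriented degree $d_k\cdots d_{l-1}$ as morphisms. Odd increases the index in each move and plays sufficiently crooked maps. The limit is the pseudo-solenoid of the given type.
\end{proof}

\subsection{Categories with finitely many objects}

For Fraïssé limits, the assumption on the dimension of $X$ can be replaced by a bound on the objects. The next proposition is in the spirit of \cite{Brown,MWW}, where folding forces large first cohomology. Here $X$ is not assumed to be hereditarily indecomposable.

\begin{proposition}\label{prop:bounded}
Let $\langle X_*,u_*\rangle$ be a Fraïssé sequence in a homotopy-invariant $\K$, with limit $X$. Suppose the dimensions of the $X_k$ are bounded and $H^1(X)$ has finite rank. Then $X$ has shape dimension at most one.
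\end{proposition}
\begin{proof}
Let $n\ge1$ be least such that every projection $u_{k,\infty}$ is homotopic to a map into the $n$-skeleton. If $n=1$, we are done by (P2) and cellular approximation. Suppose $n\ge2$. Fix a projection $u\colon X\to N$ that is not homotopic to a map into $N^{(n-1)}$.

Put $S=N^{(n)}$, and form $S^+$ by attaching an arc $J$ by one end at a vertex $v$. Extend the inclusion of $S$ to a surjection $j\colon S^+\to N$. By (P2) and (P3), some bonding map $R\to N$ is homotopic to $j\rho$ for a surjection $\rho\colon R\to S^+$.

\emph{Two folds.} Let $B_t\subseteq\RR^n$ be the closed ball of radius $t$ around $0$, and fix $m>\operatorname{rank}H^1(X)$. Choose a smooth self-map $\varphi_1$ of $B_4$ that maps $B_1$ into itself, is the identity outside $B_1$, and has $0$ as a regular value with more than $m$ preimages. For small $\delta\in(0,1)$, the set $\varphi_1^{-1}(B_\delta)$ is a disjoint union of more than $m$ smooth closed balls. Let $U$ be its interior.

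Let $\theta$ be the piecewise linear function with values $0,2,\delta,3,4$ at $0,1,2,3,4$. Put $\varphi_2(x)=\theta(|x|)x/|x|$ and $\varphi_2(0)=0$. Consider
\[
L=\{(x,t)\in B_3\times[0,3]:|\varphi_1(x)|=\theta(t)\},\qquad \pr(x,t)=x .
\]
The space $L$ consists of copies of $B_2$, $B_2\setminus U$, and $B_3\setminus U$. The first two are glued along $\partial B_2$, and the last two along $\partial U$. So $L$ is a compact connected $n$-manifold with boundary, and $L_0=\{(x,t)\in L:|x|\ge5/2\}$ is a collar of the boundary.

For $m$ of the spheres in $\partial U$, take a map $L\to S^1$ that winds once across a thin bicollar of the sphere and equals $1$ elsewhere, in particular on $L_0$. These maps are independent in $H^1(L)$, since $L$ remains connected when the $m$ spheres are removed.

\emph{Two lifts.} Identify a ball in the interior of each $n$-simplex of $S$ with $B_4$. Let $\varphi_i$ act on all these balls, and as the identity on the rest of $S^+$. It is a surjection homotopic to the identity, so $j\varphi_i\rho\in\K$. By absorption, there are $w_1,w_2\colon X\to S^+$ with
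\[
j\varphi_1w_1\approx_\varepsilon u\approx_\varepsilon j\varphi_2w_2 .
\]
Here $\varepsilon$ is as small as needed below, depending only on the data already fixed. Put $F=\varphi_1w_1$, so that $jF\simeq u$.

Fix one of the balls, and put $D=F^{-1}(B_3)$ and $D_0=F^{-1}(\partial B_3)$. We show that $F|_{D_0}$ extends to a map $D\to\partial B_3$. Doing this for every ball deforms $F$ off an interior point of each $n$-simplex, and hence into $N^{(n-1)}$. This will contradict the choice of $u$.

For small $\varepsilon$, the map $w_2$ omits $v$ on $D$. So $D$ is the disjoint union of the closed sets $A=D\cap w_2^{-1}(S)$ and $A'=D\cap w_2^{-1}(J)$. On each of them it suffices to find a map to $\RR^n$ that omits a point of $B_1$ and is $1$-close to $F$ at the points of $D_0$. The homotopy extension theorem and radial projection from the omitted point then give the required extension.

\emph{The set $A'$.} Extend the identity of $B_4$ to a map $\kappa\colon N\to\RR^n$. On $A'$, the map $F$ is close to $\kappa jw_2$. Replace the path $\kappa j|_J$ by a nearby polygonal path. Since $n\ge2$, this path omits a point of $B_1$, and its composition with $w_2$ is as required.

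\emph{The set $A$.} Here $w_1\in B_3$, $w_2\in B_4$, and $\theta(|w_2|)$ is close to $|\varphi_1w_1|$. By compactness, $(w_1,\min(|w_2|,3))$ takes values near $L$. A neighborhood retraction onto $L$ gives $\lambda\colon A\to L$ with $\pr\lambda\approx_{1/2}w_1$. On $A\cap D_0$ we have $w_1=F$, so $\lambda(A\cap D_0)\subseteq L_0$.

The boundary of $A$ in $X$ lies in $D_0$. Hence the compositions of $\lambda$ with our $m$ maps $L\to S^1$ extend by the constant $1$ to all of $X$. Since $m>\operatorname{rank}H^1(X)$, some non-trivial product of their powers is null-homotopic. So there is an essential map $\tau\colon L\to S^1$ with $\tau\lambda$ null-homotopic.

Therefore $\lambda$ lifts to the pull-back $\tilde L$ of the covering $\RR\to S^1$ along $\tau$. All components of $\tilde L$ are non-compact, so $H^n(\tilde L,\tilde L_0)=0$, where $\tilde L_0$ is the preimage of $L_0$. By Hopf's extension theorem, the map $\tilde L_0\to\RR^n\setminus\{0\}$ induced by $\pr$ extends over $\tilde L$. Its composition with the lift of $\lambda$ is as required.
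\end{proof}

We conclude with a converse to the results of Bartoš and Kubiś on the arc and the circle.

\begin{theorem}\label{thm:finite}
A continuum is the limit of a Fraïssé sequence in a homotopy-invariant subcategory of $\CPol$ with finitely many objects if and only if it is a point, the pseudo-arc, or the $P$-adic pseudo-solenoid for some $P\subseteq\Pi$.
\end{theorem}
\begin{proof}
The listed continua arise from the one-point space, from all surjections of the arc, and from $\mathcal S_P$ \cite[Theorems 4.39 and 5.22]{BK}.

Conversely, let $X$ be a non-degenerate limit of this kind for a category $\K$. It is generic over $\K$. The rank of $H^1(X)$ is at most the largest first Betti number of an object. By Proposition~\ref{prop:bounded} and Theorem~\ref{thm:one}, $X$ is a pseudo-solenoid. Suppose it is not the pseudo-arc.

By finiteness, there is an object $N$ such that every object with a $\K$-map onto $N$ is also the target of a $\K$-map from $N$. So Eve can start at $N$ and return to $N$ in each move. By Proposition~\ref{prop:circle}, there is a $\K$-map $v=\beta\alpha\colon N\to N$, where $\alpha\colon N\to S^1$ and $\beta\colon S^1\to N$ are surjective.

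Let Eve append $v$ after each return. A resulting play exhibits $X$ as a limit of circles with bonding maps $\alpha t_k\beta$, where $t_k\colon N\to N$ are $\K$-maps. Discarding finitely many, we may assume that the degrees $d_k$ of these circle maps are non-zero. The group $H^1(X)$ is the direct limit of copies of $\ZZ$ under multiplication by the $d_k$.

Suppose a prime $p$ divides some $d_k$. Then the $\K$-map $vt_kv$ sends $H^1(N)$ into $pH^1(N)$. Let Eve append this map instead of $v$. The limit of every resulting play has $p$-divisible $H^1$, and one of these limits is $X$. Hence $p$ divides infinitely many $d_l$. The type of $X$ is therefore $\prod_{p\in P}p^\infty$, where $P$ is the set of primes dividing some $d_k$.
\end{proof}

\begin{remark}\label{rm:open}
The last proof also covers every generic continuum of shape dimension at most one over a homotopy-invariant category with finitely many objects. We do not know whether such a category can have a generic continuum of larger shape dimension. A test case is the category of degree one maps of the $2$-sphere, which has no Fraïssé sequence by Proposition~\ref{prop:bounded}.
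\end{remark}

\end{document}
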